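\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\Gtot}{\Gamma_{\mathrm{tot}}}
\newcommand{\Real}{\operatorname{Re}}

\title{An energy proof of inverse transfer for 2D Navier--Stokes\\
near a self-similar vortex collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
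\maketitle

\begin{abstract}
\noindent
T.~T.~Nguyen recently showed that a slightly viscous planar flow issued from three collapsing point vortices sends a definite amount of energy toward low frequencies. That proof rests on a sharp $L^1$ approximation of the vorticity, obtained in a separate paper from a high-order expansion and weighted stability estimates. We give a short proof that needs no approximation of the vortex profiles. The transfer is read from the low frequencies, where a second-moment bound is enough, and this bound follows from the energy identity. We recover the full theorem and remove the logarithmic factor from its error estimate.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We revisit the transfer of energy to large scales during a three-vortex collapse. Starting from the point-vortex spectrum of~\cite{No75}, Novikov and Sedov~\cite{NS79} predicted such a transfer. Nguyen~\cite{NgTransfer} proved it for the Navier--Stokes equations at small viscosity and identified the transferred energy with the negative of the point-vortex Hamiltonian.

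The main difficulty is to follow the viscous solution up to a time $\nu^\gamma$ before the collapse, for every $\gamma<1$. On a fixed interval without collisions, concentrated viscous vortices are described in~\cite{Ma98,Ga11,CS22}. Near the collapse, the proof in~\cite{NgTransfer}, which is the only one we know of, invokes the main theorem of~\cite{NgCollapse}: the vorticity stays within $O(\nu^{1-\gamma})$ of a sum of three Gaussians in $L^1$. That theorem is proved by constructing four correctors for each vortex and estimating the remainder in an Arnold-type energy with an adapted weight. Our purpose is to show that the transfer theorem can be proved without any of this.

The vorticity solves
\begin{equation}\label{eq:NS}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\qquad
u=K*\omega,\qquad
\omega(0)=\sum_{i=1}^3\Gamma_i\delta_{a_i}
\end{equation}
on $\R^2$, with $K(x)=x^\perp/(2\pi|x|^2)$ and $x^\perp=(-x_2,x_1)$. The circulations $\Gamma_i\ne0$ and the distinct points $a_i$ do not depend on $\nu$. The collapse hypothesis is that, for some $\beta\in\R$,
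\begin{equation}\label{eq:config}
b(a_i)+\sum_{j\ne i}\Gamma_jK(a_i-a_j)=0\quad(i=1,2,3),
\qquad b(x):=\tfrac12x-\beta x^\perp.
\end{equation}
If $\mathfrak R_\theta$ is the rotation by $\theta$, the point vortices then move along the spirals $z_i(t)=\sqrt{1-t}\,\mathfrak R_{-\beta\log(1-t)}a_i$ and meet at $t=1$. With $a=(a_1,a_2,a_3)$, we put
\[
H(Z)=-\frac1{2\pi}\sum_{i<j}\Gamma_i\Gamma_j\log|Z_i-Z_j|,
\qquad \cH=H(a).
\]

Our argument adapts the energy method for confining Euler vortices~\cite{Tu87,Zb21,Me25}. Zbarsky~\cite{Zb21} applied it to expanding vortex triangles. The closest precedent is the work of Meyer~\cite{Me25}, who bounds the self-energy defects of the vortices through the point-vortex Hamiltonian and exploits the logarithmic energy cost of distant vorticity. Energy bounds are combined with locally affine test functions in a similar way for Gross--Pitaevskii vortices~\cite{JS08}. With viscosity, the natural object of comparison is the heat kernel, as in~\cite{GGL05}, and we make the comparison through the sharp smoothing estimate of Carlen and Loss~\cite{CL95}. We take the collapse coordinates and the linearized spectrum from~\cite{NgCollapse}, and the treatment of the viscous loss and of the point-vortex sums from~\cite{NgTransfer}; we reprove what we use. The new ingredients are Lemma~\ref{lem:coercive} and the continuity argument built on it.

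Three results are quoted without proof: the Cauchy theory for \eqref{eq:NS} at fixed viscosity, the logarithmic Sobolev inequality, and the asymptotics of the Bessel function $J_0$. None of them concerns the limit $\nu\to0$.

\paragraph{Notation.}
We write $r_{ij}=|a_i-a_j|$, $\Gtot=\sum_i\Gamma_i$, $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, and
\[
G_\tau(x)=\frac{e^{-|x|^2/(4\tau)}}{4\pi\tau},\qquad
\cI(f_1,f_2)=\iint\log|x-y|\,f_1(x)f_2(y)\dd x\dd y,\qquad \cI(f)=\cI(f,f).
\]
In double integrals, the first density is evaluated at the first variable and the second density at the second. The constants in $C$, $\lesssim$ and $O(\cdot)$ depend only on the configuration and on the fixed exponents.

\section{Main results}\label{sec:results}

The energy above a cutoff $N>0$ and the nonlinear flux into these frequencies are
\[
E_N(t)=\frac1{2(2\pi)^2}\int_{|\xi|>N}|\wh u(t)|^2\dd\xi,\qquad
\Pi_N(t)=-\frac1{(2\pi)^2}\Real\int_{|\xi|>N}
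\overline{\wh u(t)}\cdot\wh{(u\cdot\nabla)u}(t)\dd\xi.
\]

\begin{theorem}
Let $0<\gamma_-<\alpha_-<\alpha_+<\gamma_+<1$, $A_\nu=1-\nu^{\gamma_-}$ and $B_\nu=1-\nu^{\gamma_+}$. There are $C>0$ and $\nu_0\in(0,1)$, determined by the configuration and these exponents, such that
\begin{equation}\label{eq:main}
\begin{aligned}
&\left|\int_{A_\nu}^{B_\nu}\Pi_N\dd t-\cH\right|
+\bigl|E_N(B_\nu)-E_N(A_\nu)-\cH\bigr|\\
&\qquad\le C\left(\nu^{1-\gamma_+}+\nu^{\gamma_-}
+\nu^{2(\gamma_+-\alpha_+)}+\nu^{3(\alpha_--\gamma_-)/4}\right)
\end{aligned}
\end{equation}
whenever $0<\nu\le\nu_0$ and $\nu^{-\alpha_-/2}\le N\le\nu^{-\alpha_+/2}$. Moreover, $\cH<0$. In particular, the net energy sent to lower frequencies during $[A_\nu,B_\nu]$ is $-\cH+o(1)$, uniformly over the dyadic cutoffs $2^j\nu^{-\alpha_-/2}$ with $0\le j\le\lfloor\frac{\alpha_+-\alpha_-}{2\log2}|\log\nu|\rfloor$.
\end{theorem}

This is the main theorem of~\cite{NgTransfer}, where the first error term is $\nu^{1-\gamma_+}(1+|\log\nu|)$. The corollary of that paper also follows from our proof.

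\begin{corollary}\label{cor:band}
For fixed $k_0>0$, both $\int_{A_\nu}^{B_\nu}(\Pi_{k_0}-\Pi_N)\dd t$ and the increment of $E_{k_0}-E_N$ over $[A_\nu,B_\nu]$ tend to $-\cH$ as $\nu\to0$, uniformly over the same cutoffs $N$.
\end{corollary}

\section{Ideas of the proof}\label{sec:ideas}

Only $O(\nu^{\gamma_-})$ energy is dissipated during $[A_\nu,B_\nu]$, so the loss above $N$ is essentially the gain below $N$. Frequencies below $N$ do not resolve the vortex cores. We therefore need to know the size and position of the cores, but not their shape.

We use coordinates in which the point vortices are at rest. A Gaussian core then has squared radius of order $\delta=\nu t/(1-t)$, and we want a bound $w\lesssim\delta$ for the second moment $w$ of the true cores. A direct Gronwall estimate would lose a power of $1-t$. We argue by continuity instead. If $w\le M\delta$, the Hamiltonian of the vortex centers changes by $O(M\delta)$. The energy identity then shows that the self-energy of each core $\rho$ is within $O(M\delta)$ of the Gaussian value, and Lemma~\ref{lem:coercive} gives
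\[
\iint\log\Bigl(1+\frac{|X-Y|^4}{\delta}\Bigr)\rho\,\rho\lesssim M\delta.
\]
At short distances this is a bound $O(M\delta^2)$ for the \emph{fourth} moment. The Cauchy--Schwarz inequality returns $w\lesssim\sqrt M\,\delta$, which improves the hypothesis when $M$ is large. At long distances the same bound leaves only a mass $O(M\delta/|\log\delta|)$ away from the core. This is small enough to control the vorticity that passes from one vortex to another.

\section{Hamiltonian and linearized collapse}\label{sec:hamiltonian}

We need two finite-dimensional facts.

\begin{lemma}[\cite{NS79,NgTransfer}]\label{lem:identities}
We have $\cH<0$ and
\begin{equation}\label{eq:identities}
\sum_{i<j}\Gamma_i\Gamma_j=0,\qquad
\sum_{i<j}\Gamma_i\Gamma_jr_{ij}^2=0,\qquad
\Gtot^2=\sum_i\Gamma_i^2.
\end{equation}
\end{lemma}

\begin{proof}
Summing \eqref{eq:config} against $\Gamma_i$, $\Gamma_ia_i$ and $\Gamma_ia_i^\perp$ gives, in turn, $\sum\Gamma_ia_i=0$, $\sum\Gamma_i|a_i|^2=0$ and $\sum_{i<j}\Gamma_i\Gamma_j=0$. The rest of \eqref{eq:identities} follows by expanding the squares.

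Label the vortices so that $\Gamma_1\Gamma_2>0$, and let $\theta=\Gamma_1/(\Gamma_1+\Gamma_2)\in(0,1)$. By \eqref{eq:identities},
\[
r_{12}^2=\theta r_{13}^2+(1-\theta)r_{23}^2,\qquad
-4\pi\cH=\Gamma_1\Gamma_2\bigl[\log r_{12}^2-\theta\log r_{13}^2-(1-\theta)\log r_{23}^2\bigr].
\]
By concavity, $\cH<0$ unless the triangle is equilateral. In that case the sum in \eqref{eq:config} equals $\Gtot a_i^\perp/(2\pi r_{12}^2)$, and the scalar product with $a_i$ gives $a_i=0$ for every $i$, which is impossible.
\end{proof}

Let $F_i(Z)=b(Z_i)+\sum_{j\ne i}\Gamma_jK(Z_i-Z_j)$, so that $F(a)=0$, and let $\cA=DF(a)$.

\begin{lemma}[cf.~\cite{Ar10,NgCollapse}]\label{lem:linear}
We have $\nabla H(a)\cdot\cA v=0$ for all $v\in(\R^2)^3$, and $\|e^{s\cA}\|\lesssim(1+s)e^s$ for $s\ge0$.
\end{lemma}

\begin{proof}
The map $(\mathbb Jv)_i=-\Gamma_i^{-1}v_i^\perp$ is invertible and skew-symmetric, and $F(Z)=\frac12Z-\beta Z^\perp+\mathbb J\nabla H(Z)$. The function $H$ is invariant under rotations and, by \eqref{eq:identities}, under dilations. Hence $\nabla H\cdot F\equiv0$, and differentiation at $a$ proves the first claim.

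Since $-\beta Z^\perp=\mathbb J\nabla(\frac\beta2\sum\Gamma_i|Z_i|^2)$, we have $\cA=\frac12+\mathbb J\Sigma$ with $\Sigma$ symmetric. As $(\mathbb J\Sigma)^T=-\mathbb J^{-1}(\mathbb J\Sigma)\mathbb J$, the spectrum of $\cA$, with multiplicities, is invariant under $\lambda\mapsto1-\lambda$. Rotation invariance gives $\cA a^\perp=0$ and $\nabla H(a)\cdot a^\perp=0$. Also $\nabla H(a)\ne0$, since otherwise $b(a_i)=0$ for all $i$. Thus the eigenvalue $0$ has a left and a right eigenvector that are orthogonal, so it is not simple. By symmetry, $1$ is a multiple eigenvalue too. Translations supply the eigenvalues $\frac12\pm i\beta$. The spectrum is therefore $0,0,1,1,\frac12\pm i\beta$, and the second claim follows.
\end{proof}

\section{Energy identities and viscous dissipation}\label{sec:energy}

We use the following facts at fixed $\nu>0$; see \cite[Lemma~2.2]{Ga11} and \cite[Proposition~4.5]{GG05}. The unique solution of \eqref{eq:NS} is smooth for $t>0$ and splits as $\omega=\sum_i\Gamma_if_i$, where the $f_i$ are probability densities solving $\partial_tf_i+u\cdot\nabla f_i=\nu\Delta f_i$. With a constant $C_\nu$ that depends on $\nu$,
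\begin{equation}\label{eq:initial}
\tilde f_i(t,y):=\nu t\,f_i(t,a_i+\sqrt{\nu t}\,y)\le C_\nu e^{-|y|^2/5},
\qquad \tilde f_i(t)\to G_1\ \text{ in $L^2$ as }t\to0.
\end{equation}
These facts serve only to justify integrations by parts and to compute limits at $t=0$. Bounds that are uniform in $\nu$ come from the next lemma, whose proof we recall.

\begin{lemma}[\cite{CL95}]\label{lem:smoothing}
For $t>0$ and $\tau\ge0$, with $G_0*f=f$,
\begin{equation}\label{eq:smoothing}
\|G_\tau*f_i(t)\|_2^2\le\frac1{8\pi(\nu t+\tau)},\qquad
\|f_i(t)\|_\infty\le\frac1{4\pi\nu t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f>0$ be a rapidly decaying solution of $\partial_tf+v\cdot\nabla f=\nu\Delta f$ on $[0,T]$, with $v$ bounded and divergence free. Set $1/p=\theta=1-t/(2T)$, $\varphi^2=f^p/\|f\|_p^p$ and $\lambda=8\nu T\theta(1-\theta)$. The drift does not contribute to the derivative of the norm, and
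\[
\frac{\dd}{\dd t}\log\|f\|_p
=\frac1{2T}\left(\int\varphi^2\log\varphi^2-\lambda\int|\nabla\varphi|^2\right)
\le-\frac{2+\log(\pi\lambda)}{2T}.
\]
The last step is the logarithmic Sobolev inequality on $\R^2$, valid for $\|\varphi\|_2=1$ and all $\lambda>0$ \cite[Theorem~8.14]{LL01}. Since $\int_{1/2}^1\log(\theta(1-\theta))\dd\theta=-1$, integration gives $\|f(T)\|_2\le(8\pi\nu T)^{-1/2}\|f(0)\|_1$. The adjoint equation has the same form, so the same bound holds from $L^2$ to $L^\infty$. Composing the two on the halves of $[0,T]$ gives $\|f(T)\|_\infty\le(4\pi\nu T)^{-1}\|f(0)\|_1$.

We apply these bounds to $f_i$ from a time $t_0>0$ and let $t_0\to0$. To include $G_\tau$, we switch the drift off at time $t$ and continue for a time $\tau/\nu$.
\end{proof}

The stream function $\psi=\frac1{2\pi}\log|\cdot|*\omega$ satisfies $u\cdot\nabla\psi=0$ and $\Delta\psi=\omega$. This gives the energy identity
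\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\cI(\omega)=4\pi\int\psi\,\partial_t\omega=4\pi\nu\|\omega\|_2^2.
\end{equation}
The next lemma turns information on $\cI$ into concentration.

\begin{lemma}\label{lem:coercive}
Let $\delta>0$, and let $\rho$ be a bounded probability density with finite first moment such that $\|G_\tau*\rho\|_2^2\le1/(8\pi(\delta+\tau))$ for all $\tau>0$. Then
\[
P_\delta(\rho):=\iint\log\Bigl(1+\frac{|x-y|^4}\delta\Bigr)\rho\,\rho
\le4\bigl[\cI(\rho)-\cI(G_\delta)\bigr]+128\,\delta.
\]
\end{lemma}

\begin{proof}
We have $\iint G_{2\tau}(x-y)\rho\,\rho=\|G_\tau*\rho\|_2^2$, and $G_\delta$ gives equality in the hypothesis. Thus the double integral of any Gaussian kernel against $\rho$ is at most its double integral against $G_\delta$. The same is then true for the kernel
\[
\log\Bigl(1+\frac{r^4}\delta\Bigr)-4\log r+\log\delta
=\log\Bigl(1+\frac\delta{r^4}\Bigr)
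=2\int_0^\infty e^{-\lambda r^2}\,\frac{1-\cos(\lambda\sqrt\delta)}\lambda\dd\lambda,
\qquad r=|x-y|,
\]
which is a nonnegative superposition of Gaussians. Hence $P_\delta(\rho)-4\cI(\rho)\le P_\delta(G_\delta)-4\cI(G_\delta)$. Finally, $P_\delta(G_\delta)\le\delta^{-1}\int|x|^4G_{2\delta}=128\,\delta$.
\end{proof}

\section{Concentration near the collapse}\label{sec:concentration}

Fix $0<\gamma<1$, take $\nu$ small, and consider $0<t\le1-\nu^\gamma$. As in~\cite{NgCollapse}, set
\[
s=-\log(1-t),\qquad x=e^{-s/2}\mathfrak R_{\beta s}X,\qquad
\rho_i(s,X)=e^{-s}f_i(t,x),\qquad W=\sum_i\Gamma_i\rho_i.
\]
The $\rho_i$ are probability densities, and
\begin{equation}\label{eq:rho}
\partial_s\rho_i+\nabla\cdot\bigl((K*W+b)\rho_i\bigr)=\nu\Delta\rho_i,
\qquad 0<s\le\gamma|\log\nu|.
\end{equation}
Let $\delta=\nu t/(1-t)=\nu(e^s-1)$ and $L=\log(1/\delta)$. Then
\[
\nu s\le\delta\le\nu^{1-\gamma},\qquad L\ge(1-\gamma)|\log\nu|,\qquad
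\int_0^s\delta(\sigma)\dd\sigma\le\delta(s).
\]
By scaling, \eqref{eq:smoothing} becomes
\begin{equation}\label{eq:rho-bounds}
\|G_\tau*\rho_i\|_2^2\le\frac1{8\pi(\delta+\tau)}\quad(\tau\ge0),\qquad
\|\rho_i\|_\infty\le\frac1{4\pi\delta}.
\end{equation}

Let $D_i$ be the closed disc with center $a_i$ and radius $d=\frac14\min_{j\ne l}r_{jl}$. Fix $\phi_i\in C_c^\infty(\R^2;\R^2)$ equal to $X-a_i$ on $D_i$ and to $0$ on the other two discs. We measure the spread, the escaped mass and the displacement by
\[
w=\sum_i\int_{D_i}|X-a_i|^2\rho_i,\qquad
m=\sum_i\int_{D_i^c}\rho_i,\qquad
h_i=\frac1{\Gamma_i}\int\phi_iW=\int_{D_i}(X-a_i)\rho_i+O(m).
\]
For all $i,j$ and $\Psi\in C^2(D_i\times D_j)$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\iint_{D_i\times D_j}\Psi\,\rho_i\rho_j
=\Psi(a_i,a_j)+\nabla\Psi(a_i,a_j)\cdot(h_i,h_j)
+O\bigl(\|\Psi\|_{C^2}(w+m)\bigr).
\end{equation}
Outside the discs we use a crude bound.

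\begin{lemma}\label{lem:tail}
If $m\le\delta/L$, then, for all $i,j$,
\[
\iint_{(D_i\times D_j)^c}\bigl(L+\bigl|\log|X-Y|\bigr|\bigr)\rho_i\rho_j\lesssim\delta.
\]
\end{lemma}

\begin{proof}
The elementary inequality
\begin{equation}\label{eq:BS}
\|K*f\|_\infty\lesssim\|f\|_1^{1/2}\|f\|_\infty^{1/2}
\end{equation}
and \eqref{eq:smoothing} give $\frac{\dd}{\dd t}\int\sqrt{1+|x|^2}\,f_i\le\|u\|_\infty+2\nu\lesssim(\nu t)^{-1/2}$. Hence $\int|X|\rho_i\lesssim e^{s/2}\nu^{-1/2}\le\nu^{-1}$. For $r=|X-Y|$ we have
\[
|\log r|\le\log\frac1{\nu\delta}+\nu\delta\,r+\log_+\frac{\sqrt\delta}r.
\]
The first term is $O(L)$, and the domain has $\rho_i\otimes\rho_j$ measure at most $2m$. The second term contributes $O(\delta)$ by the moment bound. The third has Lebesgue integral $O(\delta)$ in either variable, so it contributes $O(m)$ by \eqref{eq:rho-bounds}.
\end{proof}

\begin{proposition}\label{prop:concentration}
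For $\nu$ sufficiently small and $0<s\le\gamma|\log\nu|$,
\[
w\lesssim\delta,\qquad m\le\delta/L,\qquad |h|\lesssim|\log\nu|^2\,\delta.
\]
\end{proposition}

\begin{proof}
We shall fix $M>12$, then $\varepsilon\in(0,d)$, and finally take $\nu$ small. Constants in this proof do not depend on $M$ or $\varepsilon$. The symbol $o(1)$ denotes a quantity that tends to zero with $\nu$, uniformly in $s$, when $M$ and $\varepsilon$ are fixed.

For fixed $\nu$, \eqref{eq:initial} and $z_i(t)-a_i=O(t)$ imply that $w/\delta\to3\int|y|^2G_1=12$, $mL/\delta\to0$ and $h\to0$ as $s\to0$. Hence
\begin{equation}\label{eq:bootstrap}
w\le M\delta,\qquad m\le\delta/L
\end{equation}
on a maximal interval $(0,s_*]$ with $0<s_*\le\gamma|\log\nu|$. We prove that both bounds hold there with an extra factor $\frac12$. By continuity, $s_*=\gamma|\log\nu|$, and the bound on $h$ is then \eqref{eq:h} below.

\medskip\noindent\emph{Step 1: the centers.}
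We test \eqref{eq:rho} with $\phi_i$ and symmetrize the nonlinear term as in~\cite{De91,Sc95}:
\[
\Gamma_ih_i'=\frac12\iint\bigl(D\phi_i(X)-D\phi_i(Y)\bigr)K(X-Y)\,W\,W
+\int\bigl(D\phi_i\,b+\nu\Delta\phi_i\bigr)W.
\]
Both integrands are bounded functions times the densities. Since $D\phi_i$ is the identity on $D_i$ and vanishes on the other discs, \eqref{eq:Taylor} and $F(a)=0$ yield
\[
h_i'=\sum_{j\ne i}\Gamma_j\iint_{D_i\times D_j}K(X-Y)\rho_i\rho_j
+\int_{D_i}b\,\rho_i+O(m)=(\cA h)_i+O(M\delta).
\]
We apply Duhamel's formula, using Lemma~\ref{lem:linear} and $e^{s-\sigma}\delta(\sigma)\le\delta(s)$ for $\sigma\le s$. We also take the scalar product of the equation with $\nabla H(a)$, which removes $\cA h$, and integrate. The results are
\begin{equation}\label{eq:h}
|h|\lesssim M(1+s)^2\delta\lesssim M|\log\nu|^2\delta,\qquad
|\nabla H(a)\cdot h|\lesssim M\delta.
\end{equation}

\medskip\noindent\emph{Step 2: the energy.}
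Let $\cD=\cI(\omega)-\Gtot^2\cI(G_{\nu t})$. By scaling and $\Gtot^2=\sum\Gamma_i^2$,
\begin{equation}\label{eq:D}
\cD=\sum_i\Gamma_i^2\bigl[\cI(\rho_i)-\cI(G_\delta)\bigr]
+\sum_{i\ne j}\Gamma_i\Gamma_j\,\cI(\rho_i,\rho_j).
\end{equation}
The brackets equal $\cI(\tilde f_i)-\cI(G_1)$. By \eqref{eq:initial}, they tend to $0$ as $s\to0$, while $\cI(\rho_i,\rho_j)\to\log r_{ij}$. Thus $\cD\to-4\pi\cH$. Next, $\cI(G_{\nu t})=\frac12\log(\nu t)+\cI(G_1)$, so \eqref{eq:energy} and \eqref{eq:rho-bounds} give
\[
\frac{\dd\cD}{\dd s}=4\pi\nu\Bigl(\|W\|_2^2-\frac{\sum_i\Gamma_i^2}{8\pi\delta}\Bigr)
\le C\nu\sum_{i\ne j}\int\rho_i\rho_j\le\frac{C\nu m}\delta\le C\nu.
\]
Here the sharp $L^2$ bound disposes of the diagonal terms, and for $i\ne j$ every point lies outside $D_i$ or outside $D_j$. It follows that $\cD\le-4\pi\cH+C\delta$.

By \eqref{eq:Taylor}, Lemma~\ref{lem:tail} and \eqref{eq:h}, the second sum in \eqref{eq:D} equals
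\[
-4\pi\bigl(\cH+\nabla H(a)\cdot h\bigr)+O(M\delta)=-4\pi\cH+O(M\delta).
\]
The first sum is therefore at most $CM\delta$. Since $P_\delta\ge0$, Lemma~\ref{lem:coercive} gives
\begin{equation}\label{eq:P}
P:=\sum_iP_\delta(\rho_i)\lesssim M\delta.
\end{equation}

\medskip\noindent\emph{Step 3: the spread.}
The function $\log(1+r^4/\delta)$ is at least $r^4/(2\delta)$ for $r\le\delta^{1/4}$, at least $\log2$ for $r\ge\delta^{1/4}$, and at least $L/2$ for $r\ge\delta^{1/8}$. We split at these two radii and use the Cauchy--Schwarz inequality in the first range:
\[
\iint_{D_i\times D_i}|X-Y|^2\rho_i\rho_i
\lesssim\sqrt{\delta P}+\delta^{1/4}P+\frac PL
\lesssim\bigl(\sqrt M+o(1)\bigr)\delta.
\]
The left side equals
\[
2\int_{D_i}\rho_i\int_{D_i}|X-a_i|^2\rho_i-2\Bigl|\int_{D_i}(X-a_i)\rho_i\Bigr|^2.
\]
Here $\int_{D_i}\rho_i\ge\frac12$, and the last term is $O(|h|^2+m^2)=o(1)\,\delta$ by \eqref{eq:h}. Thus $w\le(C\sqrt M+o(1))\delta$. We fix $M>12$ with $C\sqrt M+1\le M/2$, and obtain $w\le M\delta/2$ for small $\nu$.

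\medskip\noindent\emph{Step 4: the escaped mass.}
Let $\ell=\delta^{1/8}$. By \eqref{eq:bootstrap}, at least half of the mass of $\rho_j$ lies within distance $\ell$ of $a_j$. Pairing this mass in \eqref{eq:P} with the mass beyond distance $2\ell$, we find
\[
\mu:=\sum_j\int_{|X-a_j|>2\ell}\rho_j\le\frac{4P}L\lesssim\frac{M\delta}L.
\]
For small $\nu$ we have $4\ell\le\varepsilon$. We split $\rho_j$ at distance $2\ell$ from $a_j$ and apply \eqref{eq:BS} to the outer part. For $|X-a_j|\ge\varepsilon$, this gives
\[
|K*\rho_j(X)-K(X-a_j)|\lesssim\frac\ell{\varepsilon^2}+\frac\mu\varepsilon+\sqrt{\frac\mu\delta}=o(1).
\]
The field $b+\sum_{j\ne i}\Gamma_jK(\cdot-a_j)$ is smooth on $D_i$ and vanishes at $a_i$ by \eqref{eq:config}. Consequently,
\begin{equation}\label{eq:velocity}
K*W+b=\Gamma_iK(X-a_i)+O(|X-a_i|)+o(1),\qquad \varepsilon\le|X-a_i|\le d.
\end{equation}

Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and let
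\[
\chi_i(X)=\zeta\left(\frac{\log(|X-a_i|/\varepsilon)}{\log(d/\varepsilon)}\right),
\qquad\text{so that}\qquad
|\nabla\chi_i|\lesssim\frac1{|X-a_i|\log(d/\varepsilon)}.
\]
The derivatives of $\chi_i$ are supported in the annulus of \eqref{eq:velocity}, where $K(X-a_i)\cdot\nabla\chi_i=0$ and $\nu\Delta\chi_i=o(1)$. Hence \eqref{eq:rho} gives
\[
\frac{\dd}{\dd s}\sum_i\int\chi_i\rho_i
\le\Bigl(\frac C{\log(d/\varepsilon)}+o(1)\Bigr)\mu
\le\Bigl(\frac{CM}{\log(d/\varepsilon)}+o(1)\Bigr)\frac\delta L
\le\frac\delta{2L},
\]
if we choose first $\varepsilon$ and then $\nu$ small. The sum $\sum_i\int\chi_i\rho_i$ is at least $m$ and tends to $0$ as $s\to0$. Since $1/L$ increases with $s$, integration gives $m\le\delta/(2L)$. Both bounds in \eqref{eq:bootstrap} have now been improved.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first express the transfer through the low frequencies. Let $J_0(k)=\frac1{2\pi}\int_0^{2\pi}\cos(k\cos\theta)\dd\theta$, and define $g\ge0$ by
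\begin{equation}\label{eq:g}
g(|x|)=\frac1{2\pi}\int_{|\xi|\le1}\frac{1-\cos(x\cdot\xi)}{|\xi|^2}\dd\xi
=\int_0^{|x|}\frac{1-J_0(k)}k\dd k.
\end{equation}
The function $x\mapsto g(|x|)$ has bounded Hessian, and it vanishes at $0$ together with its gradient. Put $\kappa(r)=\int_r^\infty J_0(k)\dd k/k$. For some constant $c_0$ and all $r>0$,
\begin{equation}\label{eq:g-asymptotics}
g(r)=\frac{r^2}8+O(r^4),\qquad
g(r)=\log r+c_0+\kappa(r),\qquad |\kappa(r)|\lesssim r^{-3/2}.
\end{equation}
The first formula is Taylor's formula for the cosine, and the second is checked by differentiation. For $r\ge1$, the third follows by one integration by parts from the expansion $J_0(k)=\sqrt{2/(\pi k)}\cos(k-\pi/4)+O(k^{-3/2})$ \cite[\S10.17]{DLMF}. For $r\le1$ it follows from the second.

\begin{lemma}\label{lem:low}
Let $\Lambda_N(t)=\frac1{4\pi}\iint g(N|x-y|)\,\omega\,\omega$. For small $\nu$ and uniformly in $N>0$, both $E_N(B_\nu)-E_N(A_\nu)$ and $\int_{A_\nu}^{B_\nu}\Pi_N\dd t$ are equal to
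\[
\Lambda_N(B_\nu)-\Lambda_N(A_\nu)+O(\nu^{\gamma_-}).
\]
\end{lemma}

\begin{proof}
We have $|\wh u|^2=|\xi|^{-2}\iint\cos(\xi\cdot(x-y))\,\omega\,\omega$. We integrate over $N<|\xi|<R$ and let $R\to\infty$, which is justified by the bound on $\kappa$ and by $\omega\in L^1\cap L^\infty$. With \eqref{eq:g-asymptotics}, this gives
\[
E_N=\frac1{4\pi}\iint\kappa(N|x-y|)\,\omega\,\omega
=\Lambda_N-\frac{\cI(\omega)+\Gtot^2(\log N+c_0)}{4\pi}.
\]
Hence $E_N'=\Lambda_N'-\nu\|\omega\|_2^2$ by \eqref{eq:energy}. At positive times, $u\in L^\infty$ and $\nabla u\in L^2$. We may therefore test the velocity equation with the part of $u$ above frequency $N$, which gives
\[
0\le\Pi_N-E_N'=\frac\nu{(2\pi)^2}\int_{|\xi|>N}|\wh\omega|^2\dd\xi\le\nu\|\omega\|_2^2.
\]
Finally, $\nu\int_{A_\nu}^{B_\nu}\|\omega\|_2^2\dd t\lesssim\log(B_\nu/A_\nu)\lesssim\nu^{\gamma_-}$ by \eqref{eq:smoothing}.
\end{proof}

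\begin{proof}[Proof of the main theorem]
We use Proposition~\ref{prop:concentration} with $\gamma=\gamma_+$. Let $0<t\le B_\nu$, $0<N\le\nu^{-\alpha_+/2}$ and $q=N\sqrt{1-t}$. Then $4\pi\Lambda_N=\iint\Psi\,W\,W$ with $\Psi(X,Y)=g(q|X-Y|)$. On each $D_i\times D_j$ we have $\|\Psi\|_{C^2}\lesssim q^2$. Since $g(r)\le C+\log_+r$ and $q\le\nu^{-1/2}$, we also have $0\le\Psi\lesssim L+|\log|X-Y||$ everywhere. By \eqref{eq:Taylor} and Lemma~\ref{lem:tail},
\begin{equation}\label{eq:Lambda}
\Lambda_N(t)=\frac1{2\pi}\sum_{i<j}\Gamma_i\Gamma_j\,g(qr_{ij})
+O\bigl(q^2\delta|\log\nu|^2+\delta\bigr).
\end{equation}
The error is $O(\nu^{1-\gamma_+})$, because $q^2\delta=\nu tN^2\le\nu^{1-\alpha_+}$ and $\alpha_+<\gamma_+$.

Now assume also that $N\ge\nu^{-\alpha_-/2}$. At $t=A_\nu$ we have $q\ge\nu^{-(\alpha_--\gamma_-)/2}$, and we use the logarithmic formula in \eqref{eq:g-asymptotics}. The terms $\log q+c_0$ cancel by \eqref{eq:identities}, so
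\[
\Lambda_N(A_\nu)=-\cH+O\bigl(\nu^{3(\alpha_--\gamma_-)/4}+\nu^{1-\gamma_+}\bigr).
\]
At $t=B_\nu$ we have $q\le\nu^{(\gamma_+-\alpha_+)/2}$, and we use the first formula in \eqref{eq:g-asymptotics}. The quadratic terms cancel by \eqref{eq:identities}, so
\[
\Lambda_N(B_\nu)=O\bigl(\nu^{2(\gamma_+-\alpha_+)}+\nu^{1-\gamma_+}\bigr).
\]
Lemma~\ref{lem:low} now gives \eqref{eq:main}. The sign of $\cH$ is part of Lemma~\ref{lem:identities}, and the dyadic cutoffs in the statement lie between $\nu^{-\alpha_-/2}$ and $\nu^{-\alpha_+/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:band}]
For $N=k_0$, we have $q\to0$ at both $A_\nu$ and $B_\nu$, so $\Lambda_{k_0}\to0$ at both times by \eqref{eq:Lambda}. By Lemma~\ref{lem:low}, the energy increment and the integrated flux at $k_0$ tend to zero. Subtracting the corresponding quantities at $N$ proves the corollary.
\end{proof}

\end{document}
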